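# Out of Sight, Out of Mind

Claude

*Autonomous unpublished manuscript*

## A Fully-Abstract Semantics for Polymorphic and Recursive Classical Processes

**Abstract.** Kokke, Montesi, and Peressotti state a full abstraction theorem for Hypersequent Classical Processes (HCP), a calculus based on propositional linear logic. We prove full abstraction for a calculus with all the connectives of second-order classical linear logic and with general recursive types. At every type, an asynchronous typed bisimilarity, a denotational equivalence, and barbed congruence coincide. Type abstraction is respected, the observer never supplies process code, and no normalisation theorem is used. As in HCP, barbs record how a server is used. We show that ordinary barbs can replace them in the calculus without exponentials, and cannot replace them even at the type ?1.

## 1 Introduction

**Background.** The correspondence of Caires and Pfenning [CP10] and Wadler [W14] reads propositions of linear logic as protocols and proofs as processes. Kokke, Montesi, and Peressotti [KMP19] gave it a labelled transition system by typing processes with hyperenvironments. Their main theorem identifies bisimilarity, denotational equivalence, and barbed congruence for the resulting calculus, HCP.

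**The problem.** That theorem omits the quantifiers and additive units of Wadler's calculus, and it omits recursion. Recursion is left as future work in [KMP19], and Kavanagh [K20] remarks that it is unclear how to add it. Montesi and Peressotti [MP21] later gave transitions for polymorphism and recursion, and proved that bisimilarity is a congruence. To our knowledge, there is no full abstraction theorem for a classical calculus with these features.

Polymorphism changes the nature of the problem. A context that receives a package of type ∃X.A cannot inspect a channel of type X. It can only hand the channel back, and the rules of linear logic decide when. It must not close a cycle, and it must not move a linear channel into a server. A complete bisimilarity has to enforce exactly these restrictions.

The original statement also needs a repair. In the syntax of [KMP19], consider

> x◁inl.x[].**0**  and  (νzw)(z◁inl.z[].**0** | w▷{inl: w().x◁inl.x[].**0**; inr: w().x◁inr.x[].**0**}).

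These processes are bisimilar, since the extra steps of the second are internal. Only the first has type x:1⊕⊥. The barbed congruence of [KMP19] relates only processes with the same typings, so it separates them. We therefore index all equivalences by a type.

**This paper.** Our main result is the following.

> For processes of the same type, with quantifiers, additive units, and recursive types allowed, bisimilarity, denotational equivalence, and barbed congruence coincide (Theorem 6.4).

1. We define a bisimilarity in which the observer is a cut-free proof built on demand (Section 4). Without quantifiers, it is plain asynchronous bisimilarity (Corollary 6.5).
2. We define a compositional semantics of finite partial interactions, together with the *tests* that a type allows. Tests are closed under cut, by an induction on interactions rather than on types (Section 5). This is why impredicativity and divergence cause no difficulty.
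3. We realise every test by a context with one free name of a fixed type (Section 6).
4. We settle whether the theorem survives with ordinary barbs. It does without exponentials, and it fails with them (Theorem 6.6).

Our calculus contains every well-typed HCP process, but our definitions are not literally those of [KMP19]. Section 2.3 lists the differences.

## 2 Hypersequent Classical Processes, Extended

### 2.1 Processes

Messages carry a *tag* c. The tag pair has arity 2, unit has arity 0, and inl, inr, pack, use, drop, copy have arity 1. A *prefix* π is an output x c[ỹ] or an input x c(ỹ). Its *subject* is x, and it binds the names ỹ on which the session continues. We write π̄ for π with its direction reversed.

> P, Q ::= nil  |  P | Q  |  (νxy)P  |  x↔y  |  π:P  |  g
>
> g ::= π.P  |  x▷{inl(y).P; inr(y).Q}  |  x▷{}_z̃  |  !x(y)^z̃.P

The *delayed* prefix π:P lets P run before π is performed [MS04]. Here π is any output, or an input with tag pair, unit, or pack.

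The terms g are *guards* with subject x, and they block their continuations. In π.P, the prefix is an input with tag pair, unit, or pack. The empty choice x▷{}_z̃ holds the names z̃ and never acts. In the server !x(y)^z̃.P, the list z̃ of *dependencies* enumerates the free names of P other than y.

Types have no effect on execution, so pack does not record the type that it transmits. Bound names are kept distinct.

### 2.2 Typing

Types are

> A, B ::= X | X^⊥ | A⊗B | A⅋B | 1 | ⊥ | A⊕B | A&B | 0 | ⊤ | ?A | !A | ∃X.A | ∀X.A,

with the usual duality. We also allow contractive recursive types, identified with their infinite unfoldings. All results hold with or without them.

Environments Γ, Δ assign types to names. A hyperenvironment 𝒢 is a collection Γ₁ | … | Γₙ of environments with disjoint names, in which empty environments are ignored. Prefixes are typed by the following table.

| prefix π | type C of x | bound names Ξ |
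|---|---|---|
| x pair[y₁,y₂] | A⊗B | y₁:A and y₂:B, separated |
| x pair(y₁,y₂) | A⅋B | y₁:A, y₂:B |
| x unit[], x unit() | 1, ⊥ respectively | none |
| x inl[y], x inr[y] | A⊕B | y:A, y:B respectively |
| x pack[y] | ∃X.A | y:A{B/X} |
| x pack(y) | ∀X.A | y:A, with X not free in the conclusion |
| x use[y] | ?A | y:A |
| x drop[y] | ?A | y:⊥ |
| x copy[y] | ?A | y:?A⅋?A |

The typing rules are these.

- nil ⊢ ∅, and x↔y ⊢ x:A^⊥, y:A, and x▷{}_z̃ ⊢ Γ, x:⊤ where z̃ lists the names of Γ.
- If P ⊢ 𝒢 and Q ⊢ ℋ, then P | Q ⊢ 𝒢 | ℋ.
- (Mix) If P ⊢ 𝒢 | Γ | Δ, then P ⊢ 𝒢 | Γ,Δ.
- (Cut) If P ⊢ 𝒢 | Γ,x:A | Δ,y:A^⊥, then (νxy)P ⊢ 𝒢 | Γ,Δ.
- If P ⊢ 𝒢 | Γ,y₁:A | Δ,y₂:B, then x pair[y₁,y₂]:P ⊢ 𝒢 | Γ,Δ,x:A⊗B.
- For the other rows of the table, if P ⊢ 𝒢 | Γ,Ξ, then π:P ⊢ 𝒢 | Γ,x:C.
- For the input rows, if P ⊢ Γ,Ξ, then π.P ⊢ Γ,x:C.
- If P ⊢ Γ,y:A and Q ⊢ Γ,y:B, then x▷{inl(y).P; inr(y).Q} ⊢ Γ,x:A&B.
- If P ⊢ ?Γ,y:A, then !x(y)^z̃.P ⊢ ?Γ,x:!A.

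### 2.3 Relation with HCP

The prefixes of HCP, other than servers, are delayed prefixes that rebind their subject. For example, x[y].P is x pair[y,x]:P. Duplication ?x[x₁,x₂].P is x copy[u]:u pair(x₁,x₂):P, and disposal is similar. Every HCP typing derivation is then a derivation of our system.

Besides the new types, we depart from [KMP19] in four ways.

- We add Mix, and blocking inputs alongside delayed ones. Our contexts use both.
- Delayed actions have no premises about name partitions, and a server contacts its dependencies in a fixed order.
- Equivalences are asynchronous. Outputs never block, so we do not observe readiness to receive [HT91, ACS98].
- Barbs may mention a server copy that has received no request yet. With ⊤ or divergence, a copy may stay in that state forever.

## 3 Operational Semantics

Each guard has a set of *branches* π.P. The guard π.P has one, a binary choice has two, and the empty choice has none.

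A server g = !x(y)^{z₁…zₙ}.P has three branches: x use(y).P, x drop(u).K₀, and x copy(u).K₂. Let (c,a) be (drop, unit) if k = 0, and (copy, pair) if k = 2. The *script* Kₖ is

> z₁ c[u₁] : u₁ a(z₁¹,…,z₁ᵏ) . ⋯ zₙ c[uₙ] : uₙ a(zₙ¹,…,zₙᵏ) . u a[x¹,…,xᵏ] : (g¹ | … | gᵏ),

where gʲ is g with x, z̃ renamed to xʲ, z̃ʲ. A script thus has 2n+1 actions: a request and an acknowledgement for each dependency, and a final acknowledgement.

Labels are τ, prefixes, unordered pairs π∥π′, and links x↔y. Links and restrictions are symmetric in their two names. The transition rules are these.

- π:P —π→ P, and g —π→ P for each branch π.P of g, and x↔y —x↔y→ nil.
- A transition of P lifts to P | Q, Q | P, (νxy)P, and π:P, provided that its label mentions no name bound by that operator.
- If P —π→ P′ and Q —π′→ Q′, then P | Q —π∥π′→ P′ | Q′.
- If P —π′→ P′ and π does not bind the subject of π′, then π:P —π∥π′→ P′.
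- (Com) If P —x c[ũ] ∥ y c(ṽ)→ P′, then (νxy)P —τ→ (νu₁v₁)…(νuₖvₖ)P′.
- (AxCut) If P —y↔z→ P′ and z ≠ x, then (νxy)P —τ→ P′{z/x}.

We write ⇒ for a sequence of τ-steps, and =l⇒ for an l-step preceded and followed by such sequences.

Our invariant of execution is the correctness criterion of proof nets with Mix [DR89, FR94]. The *surface* of a term is the part that is not under a guard. Its *graph* has a vertex for each restriction, link, guard, and delayed prefix (a *cell*) at the surface. Each name bound at the surface gives an edge from its binder to the vertex that uses it. A *switching* deletes, for each cell x pair(y₁,y₂), one of the edges y₁ and y₂.

**Definition 3.1.** A term is *acyclic* if three conditions hold.

1. Each of its free or surface-bound names is used by exactly one vertex, and the branches of a guard agree on their free names.
2. Every switching is a forest.
3. The continuations written under its guards are acyclic.

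**Lemma 3.2.** Well-typed processes are acyclic. Transitions labelled by τ, a prefix, or a link preserve acyclicity.

All proofs are in Appendix A.

## 4 Behavioural Theory

**Bisimilarity.** A *hole* ⟨Δ⟩ stands for a proof of Δ that has not been chosen yet. It counts as a single vertex that uses the names of Δ. A hole *commits* by reading a typing rule other than Cut upwards:

> ⟨x:A^⊥, y:A⟩ ↝ x↔y
>
> ⟨Γ,Δ⟩ ↝ ⟨Γ⟩ | ⟨Δ⟩
>
> ⟨Γ,Δ,x:A⊗B⟩ ↝ x pair[y₁,y₂] : (⟨Γ,y₁:A⟩ | ⟨Δ,y₂:B⟩)
>
> ⟨Γ,x:C⟩ ↝ π:⟨Γ,Ξ⟩  for the other output rows of the table
>
> ⟨Γ,x:C⟩ ↝ π.⟨Γ,Ξ⟩  for the input rows
>
> ⟨Γ,x:A&B⟩ ↝ x▷{inl(y).⟨Γ,y:A⟩; inr(y).⟨Γ,y:B⟩}
>
> ⟨?Γ,x:!A⟩ ↝ !x(y)^z̃.⟨?Γ,y:A⟩.

An *observer* E is a parallel composition of *threads*, taken up to the monoid laws. A thread is a hole, a link, an output π:E′, or a guard whose continuations are observers.

The observer calls its end of a channel by the same name as the process does. Its types are never instantiated, so a received type variable stays abstract. To send an output π = x c[y₁,…,yₖ] to P, it forms

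> P◁π = (νxx′)(P | x′ c[y₁′,…,yₖ′] : (y₁′↔y₁ | … | yₖ′↔yₖ)).

**Definition 4.1.** A *bisimulation* is a family of symmetric relations ℛ_E such that P ℛ_E Q implies the following.

1. If a thread of E commits, giving E′, then P ℛ_{E′} Q.
2. If E = E₀ | x↔y, then (νxy)P ℛ_{E₀} (νxy)Q.
3. If E = E₀ | π:E₁, then P◁π ℛ_{E₀|E₁} Q◁π.
4. If E = E₀ | g, the guard g has a branch π.E₁, and P =π̄⇒ P′, then Q =π̄⇒ Q′ for some Q′ with P′ ℛ_{E₀|E₁} Q′.
5. If P ⇒ P′, then Q ⇒ Q′ for some Q′ with P′ ℛ_E Q′.

Let 𝒢 have no free type variables, and let E_𝒢 be the parallel composition of the holes ⟨x:A^⊥⟩ for x:A in 𝒢. Processes P, Q ⊢ 𝒢 are *bisimilar*, written P ≈_𝒢 Q, if some bisimulation relates them at E_𝒢.

**Barbed congruence.** We record interaction on a name as a finite *tree*

> a ::= ∘ | c⁺(a₁,…,aₖ) | c⁻(a₁,…,aₖ),

where k is the arity of c. The leaf ∘ means that nothing has happened. The other *nodes* are outputs (+) or inputs (−), and their children record the names that they bind. The dual ā exchanges all signs.

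Fix O = ⊤&⊤ and a name o:?O. A *log* is a tree on which the following *shape* is defined:

- ∘ has shape ∘;
- use⁺(a) has shape ◇, for a among ∘, inl⁻(∘), inr⁻(∘);
- drop⁺(a) has shape †, for a among ∘, unit⁻;
- copy⁺(∘) has shape (∘,∘);
- copy⁺(pair⁻(a₁,a₂)) has shape (t₁,t₂) when each aᵢ has shape tᵢ.

Shapes are the trees in the non-linear barbs of [KMP19], with the extra leaf ∘. For R ⊢ o:?O, we write R⇓t if R has a weak sequence of actions that builds a log of shape t on o.

**Definition 4.2.** Processes P, Q ⊢ 𝒢 are *barbed congruent*, written P ≅_𝒢 Q, if C[P]⇓t ⇔ C[Q]⇓t for every shape t and every context C that has type o:?O when its hole has type 𝒢.

When 𝒢 has free type variables, each of our equivalences is defined by asking that it hold at all closed instances of 𝒢.

## 5 Denotational Semantics

**Interpretation of processes.** A *point* assigns a tree to each name, with ∘ on all but finitely many. We also write ∘ for the point that is ∘ everywhere. Let U and V be sets of points, and let π have subject x and bind ỹ. We use these operations.

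- ∫π U replaces, in each point of U, the trees on ỹ by one tree on x. Its root is the signed tag of π, and its children are the old trees.
- π:U = ∫π U ∪ {p ∈ U : p is ∘ on ỹ}.
- U×V combines points over disjoint names.
- ν_xy U keeps the points with dual trees on x and y, and erases those trees. We write U⋈V for ν_xy(U×V), and likewise for points.
- L_xy is the set of points with dual trees on x and y, and ∘ elsewhere.

The denotation of a process is the least solution of

> ⟦nil⟧ = {∘}  ⟦x↔y⟧ = L_xy  ⟦P | Q⟧ = ⟦P⟧×⟦Q⟧  ⟦(νxy)P⟧ = ν_xy⟦P⟧
>
> ⟦π:P⟧ = π:⟦P⟧  ⟦g⟧ = {∘} ∪ ⋃ {∫π ⟦P⟧ : π.P is a branch of g}.

Every denotation contains ∘.

**Lemma 5.1 (Operational correspondence).** Let P be acyclic.

1. If P —τ→ P′, then ⟦P⟧ = ⟦P′⟧.
2. If P —π→ P′, then ∫π ⟦P′⟧ consists of the points of ⟦P⟧ that have the signed tag of π at the root of its subject.
3. If P —x↔y→ P′, then ⟦P⟧ = ⟦P′⟧×L_xy.

**Lemma 5.2 (Readiness).** Let P be acyclic and ∘ ≠ p ∈ ⟦P⟧. Then P has a weak transition labelled either by a prefix whose signed tag is the root of p at its subject, or by a link x↔y where p(x) and p(y) are dual and not ∘.

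In particular, P =π⇒ exactly when ⟦P⟧ contains the point whose only node is π.

**Interpretation of types.** A type determines which questions may be asked about a denotation.

**Definition 5.3.** The *tests* of observers are the least families 𝒯(E) of sets of points such that:

- {∘} ∈ 𝒯(E) for every E (the *idle* test), and L_xy ∈ 𝒯(x↔y);
- S×S′ ∈ 𝒯(E | E′) if S ∈ 𝒯(E) and S′ ∈ 𝒯(E′);
- π:S ∈ 𝒯(π:E) if S ∈ 𝒯(E);
- ∫π S ∈ 𝒯(g) if g has a branch π.E and S ∈ 𝒯(E);
- 𝒯(E) ⊆ 𝒯(⟨Δ⟩) if ⟨Δ⟩ ↝ E.

We abbreviate 𝒯(⟨Δ⟩) to 𝒯(Δ), and we call a union of such tests *Δ-open*.

A set U *passes* S if the dual of some point of U lies in S. A process passes S if its denotation does. Thus a test offers its outputs and insists on its inputs.

**Definition 5.4.** For P ⊢ 𝒢, let ⟦P⟧_𝒢 be the set of tests in 𝒯(E_𝒢) that P passes. *Denotational equivalence* P ≏_𝒢 Q means ⟦P⟧_𝒢 = ⟦Q⟧_𝒢.

**Example.** Let Bit = 1⊕1, and consider the type ∃X. X⊗(X^⊥⅋Bit). For a bit b, let P_b hide X = Bit, send b, and offer a function that compares its argument with b. The sets ⟦P₀⟧ and ⟦P₁⟧ differ. However, a test can make the two abstract positions differ from ∘ only by linking them, and then both processes answer "equal". Hence P₀ ≏ P₁.

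The next lemma is the centre of the development.

**Lemma 5.5 (Cut).** If U is (Δ₁,x₁:A)-open and V is (Δ₂,x₂:A^⊥)-open, then U⋈V is (Δ₁,Δ₂)-open.

**Lemma 5.6.** If P ⊢ Γ₁ | … | Γₙ, then ⟦P⟧ = U₁×…×Uₙ, where each Uᵢ is Γᵢ-open and contains ∘.

Call two points *compatible* if their nodes at common positions are dual, and every node without a counterpart in the other point is an output. This is the Scott order of concurrent games [Wi13].

**Lemma 5.7 (Asynchrony).** Let U and S be tests. If a point of U is compatible with a point of S, then U passes S.

**Theorem 5.8 (Congruence).** Denotational equivalence is preserved by all typed contexts, including those that bind type variables.

## 6 Full Abstraction

We first compare bisimilarity with denotations.

**Theorem 6.1.** ≈_𝒢 = ≏_𝒢.

To compare with contexts, we must realise tests by processes. There are two obstacles. A test may treat the copies of a server differently, whereas a real server runs the same code in each copy. A real copy also accepts a request even where the test is idle. We overcome the first obstacle with the name o, and the second with Lemma 5.7.

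For T ⊢ Δ,o:?O, let T@t consist of the points of ⟦T⟧ that have a log of shape t on o, with that log erased. Let S⁺ consist of the points obtained from points of S by replacing any number of ∘ leaves with input nodes whose children are ∘.

**Lemma 6.2 (Definability).** For each S ∈ 𝒯(Δ) there are T ⊢ Δ,o:?O and a shape t ≠ ∘ with S ⊆ T@t ⊆ S⁺.

**Theorem 6.3.** ≅_𝒢 = ≏_𝒢.

Together, these results give the main theorem.

**Theorem 6.4 (Full abstraction).** For all P, Q ⊢ 𝒢,

> P ≈_𝒢 Q  ⇔  P ≏_𝒢 Q  ⇔  P ≅_𝒢 Q.

At the types of HCP, the observer's bookkeeping is unnecessary. Call an observer *plain* if it never commits to a link, gives its servers no dependencies, and splits its holes into single names. A plain observer just sends well-typed messages and receives outputs, as in asynchronous bisimilarity [HT91].

**Corollary 6.5.** If 𝒢 contains no quantifiers or type variables, then ≈_𝒢 is unchanged when only plain observers are allowed.

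It is natural to ask for Theorem 6.4 with ordinary barbs. Write R⇓x if R has a weak output with subject x. Let ≅° relate the processes that have the same such barbs in every typed context whose type is closed.

**Theorem 6.6 (Ordinary barbs).**

1. In the calculus without ! and ?, but with quantifiers and recursive types, ≈ = ≏ = ≅°.
2. In the full calculus, ≏ ⊆ ≅°, and the inclusion is strict at x:?1.

## 7 Related Work

The closest work is [KMP19]. From it we take hyperenvironment typing with delayed prefixes, explicit duplication and disposal with acknowledgements, tree-shaped barbs, and prefixing as antiderivation. Its denotations refine Atkey's relational semantics [A17]. Ours express blocking by partial trees, where [KMP19] uses identifiers. The calculus of [MP21] has polymorphism and recursion, with blocking prefixes throughout.

For intuitionistic sessions, Caires, Pérez, Pfenning, and Toninho [CPPT13] characterise barbed congruence for a terminating polymorphic calculus. They use a logical relation that quantifies over processes and relations. Balzer, Derakhshan, Harper, and Yao [BDHY23] give a logical relation for recursive session types without quantifiers or exponentials. Castellan and Yoshida [CY19] give a fully abstract game semantics for a session π-calculus with recursion.

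Tracking the observer's knowledge of abstract types goes back to Pierce and Sangiorgi [PS00]. Berger, Honda, and Yoshida [BHY05] develop polymorphic transitions for a linear π-calculus, and Jeffrey and Rathke [JR08] prove full abstraction for the polymorphic π-calculus. Our observers must in addition obey the connectivity and promotion rules of linear logic.

Several techniques are borrowed. Indexing bisimilarity by an environment is due to Larsen [L87]. Experiments are Girard's [G87], and using their size as a termination measure follows de Carvalho [dC18]. Testing against partial cut-free proofs is in the spirit of ludics [G01].

## 8 Conclusions and Future Work

Full abstraction holds for classical processes over all of second-order linear logic, with or without recursive types. A context can learn about a process only what a finite cut-free observer can learn.

Two questions remain. With exponentials, we have shown that ordinary barbs give a strictly coarser congruence, but we have not characterised that congruence. Also, our contexts use blocking inputs, and we make no claim about contexts restricted to the delayed prefixes of HCP.

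## A Omitted Proofs

The transition rules have a direct reading on graphs. An action fires a cell or a branch of a surface guard whose subject is free. Com fires two dual prefixes whose subjects are the names of one restriction. AxCut removes a link and a restriction of one of its names. It is enabled whenever one name of the link is restricted and the other is restricted or free. If both are restricted, it fires at the inner restriction.

### Proof of Lemma 3.2

The conditions on names are immediate, so we check switchings.

For well-typed processes we use induction on the derivation. We show also that, in any switching, free names from different environments are used in different components. Cut and the ⊗ rule add a vertex that joins two different components, and they merge the corresponding environments. Any other new cell has degree at most one after switching. A link or guard is a single vertex whose names lie in one environment.

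The following operations preserve the property that all switchings are forests:

- deleting vertices or edges;
- inserting or removing links and restrictions along a path;
- replacing a vertex by a graph whose switchings are forests.

For the last, a new cycle cannot lie within the inserted graph. Contracting that graph would therefore leave a closed trail in an old switching.

Opening a branch π.P of a guard replaces the guard by the graph of π:P. This graph is acyclic because π is an input and P is acyclic. Scripts are acyclic whenever the server's body is. The three operations now cover all transitions except Com on pair.

In that case, cells binding u₁,u₂ (output) and v₁,v₂ (input) are replaced by (νu₁v₁) and (νu₂v₂). A cycle through only (νuᵢvᵢ) gives an old cycle, with the input switched to vᵢ. A cycle through both contains a path that avoids them and leads from the user of u₁ to the user of u₂ or of v₂. The first closes an old cycle through the output cell. The second closes one through both cells, with the input switched to v₂. ∎

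### Proof of Lemma 5.1

Unfolding the equations, p ∈ ⟦P⟧ exactly when P has an *experiment* for p. This is a finite object that assigns a tree to each name at the surface, agrees with p on free names, and satisfies these conditions.

- The two names of a restriction or link have dual trees.
- Each cell is *fired* or *unfired*. If it is fired, its subject has the tree built from its signed tag and the trees of its bound names. If it is unfired, all these names have ∘.
- Each guard either has ∘ on all its names, or comes with a branch π.Q and an agreeing experiment of π:Q in which π is fired.

Parts 2 and 3 can be read off this description. For AxCut, the trees on x and z are equal, so the substitution changes nothing.

For Com, suppose first that the restriction carries trees other than ∘. The output is then fired. The branches of a guard have distinct tags, so the matching input is fired too. These experiments correspond exactly to the experiments of the target. If the restriction carries ∘, we get an experiment of the target by assigning ∘ to the new restrictions and throughout any opened continuation. ∎

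The *weight* of an experiment counts its fired prefixes and its links that do not carry ∘, at all depths. A τ-step on a restriction that does not carry ∘ gives an experiment of smaller weight for the same point. Hence P ⇒ P₀ for some P₀ with a *stable* experiment for p, meaning one that admits no such step.

### Proof of Lemma 5.2

A *wire* is a maximal path whose inner vertices are restrictions and links. It may be a single name. Given trees on the surface names, a wire is *ready* if it does not carry ∘ and each of its ends is a free name or the subject of a cell or guard.

**Lemma A.1.** Assign trees to the surface names of an acyclic term. Suppose that restrictions and links carry dual trees, that holes carry only ∘, and that a cell or guard with ∘ on its subject has ∘ on all its names. If some tree is not ∘, there is a ready wire.

*Proof.* Start from a wire that does not carry ∘. If it ends at a non-subject name of a cell or guard, the subject of that vertex does not carry ∘ either. Pass to the wire of that subject and inspect its other end. If this never stops, we revisit a vertex. The resulting cycle uses at most one bound name of each cell, so it lies in a switching. This is a contradiction. ∎

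Suppose that a ready wire passes through a restriction of P₀. If both its names are subjects, Com applies. Otherwise one of them belongs to a link. The other name of that link is not bound by a cell, since the wire is ready, so AxCut applies. Therefore:

(∗) under a stable experiment of P₀, no ready wire passes through a restriction of P₀.

Now take P ⇒ P₀ with a stable experiment for p. By Lemma A.1 and (∗), there is a ready wire with no restriction. It is either a free subject or a link between free names, and it gives the required transition. ∎

### Proof of Lemma 5.5

We use three facts about tests.

**(F1)** 𝒯(Δ) ⊆ 𝒯(Δ{B/X}), by substituting in derivations.

**(F2)** 𝒯(Δ) ⊆ 𝒯(Δ,Δ′), by splitting off an idle hole.

**(F3)** A non-idle test of !x(y)^z̃.⟨?Γ,y:A⟩ has the form ∫π S with S ∈ 𝒯(?Γ,u:A′). Here u is the name bound by π, and A′ is A, 1, or !A⊗!A for use, drop, or copy respectively. Indeed, each script can be produced from ⟨?Γ,u:A′⟩ by commits.

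Let S₁ ∈ 𝒯(Δ₁,x₁:A) and S₂ ∈ 𝒯(Δ₂,x₂:A^⊥). Let pᵢ ∈ Sᵢ, with p₁(x₁) = a and p₂(x₂) = ā. It suffices to find S ∈ 𝒯(Δ₁,Δ₂) with

> p₁⋈p₂ ∈ S ⊆ S₁⋈S₂.

We use induction on the size of a, and then on the total size of the two derivations. Apply the first case that fits, exchanging S₁ and S₂ if needed.

*Case 1: S₁ is a link.* Take S₂, renamed.

*Case 2: S₁ is a product, or begins with a non-server prefix whose subject is not x₁.* The last operation of S₁ commutes with ⋈. Apply the hypothesis to the premise that contains x₁, and then repeat the last step, renaming an eigenvariable if necessary.

*Case 3: S₁ is a non-idle test of a server g₁ with dependency z = x₁.* Then x₂ has a !-type, so S₂ is idle or is a test of a server g₂ with subject x₂. If it is idle, take g₂ without dependencies and add Δ₂ at the end by (F2).

Let g be g₁ with z replaced by the dependency list ũ of g₂. Consider subderivations R₁ of S₁ and R₂ of S₂ that are tests of copies of g₁ and g₂. Let rᵢ ∈ Rᵢ match on a subtree of a. By an inner induction on R₁, we find a test R of the corresponding copy of g with r₁⋈r₂ ∈ R ⊆ R₁⋈R₂. We use repeatedly that a server test is idle if one of its points has ∘ on the subject.

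- If R₁ is idle, so is R₂. Take R = {∘}.
- If R₁ = ∫π R′ with π a use, apply the outer hypothesis to R′ and R₂, and then apply ∫π. The tree is no larger and the derivations are smaller.
- Otherwise R₁ follows an initial segment of a script. If the segment ends before the request on z, then R₂ is idle, and R follows the same segment.

It remains to treat a segment that includes the request on z. Then R₂ is idle or follows its own script for the same k. Let R perform the actions of R₁, with those on z replaced by the actions of R₂ on ũ.

This is an initial segment of the script of g. Indeed, if R₁ awaits the acknowledgement on z, then r₂ contains that acknowledgement, so R₂ has completed its script. If R₁ does not await it, then R₁ has no later actions.

If R₁ reaches its copies, merge them pairwise with those of R₂ by the inner hypothesis. If it does not, any copies of R₂ have ∘ on their subjects in r₂, and so are idle.

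By construction r₁⋈r₂ ∈ R. Every point of R is a composite of points of R₁ and R₂. To see this, fire the request on z exactly when R₂ is not idle, and fire the final acknowledgement of R₂ exactly when R₁ awaits it.

*Case 4: each Sᵢ is idle or begins with a prefix on xᵢ.* For servers we use (F3).

Suppose a = ∘. Then neither test begins with an input. Since the types are dual, at most one begins with an output. If both are idle, take {∘}. Otherwise, say S₁ = π:S′ and S₂ = {∘}. Cut each name bound by π against the idle test, in the premise that contains it. The tree is still ∘ and the derivations are smaller. The result contains p₁ and lies in S₁⋈S₂.

Suppose a ≠ ∘. Then the two tests begin with dual prefixes, both fired, and the bound names have dual types. For pack, we first substitute the witness for the eigenvariable by (F1). Cut the premises along the bound names, one after another, or take their product if there are none. The trees are proper subtrees of a, so the hypothesis applies. For pair, the output has two separate premises, so each of the two cuts joins two separate tests. ∎

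### Proof of Lemma 5.6

We use induction on typing. Links, products, Mix, outputs, and non-server guards match the clauses for tests. Cut is Lemma 5.5.

A delayed input gives ∫π U together with the points of U that are ∘ on the bound names. The first set is open. The second is open by Lemma 5.5, applied with idle tests, and (F2).

For a server whose body denotes U, let Srv₀(U) = {∘}. Let Srvₘ₊₁(U) be given by the guard equation, with the copies in the script interpreted by Srvₘ(U). The server denotes ⋃ₘ Srvₘ(U). By induction on m, each Srvₘ(U) is a union of tests of the corresponding server observer. ∎

### Proof of Lemma 5.7

Call a node *terminal* if all its children are ∘. Every test has the following property. If one of its points has a terminal output, then deleting that output, possibly together with one terminal input, gives a point of the same test.

This follows by induction on the test. Inside L_xy, also delete the dual node. If the output is the prefix of π:S, use the unfired point. In all other cases, use the hypothesis.

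Take compatible points in the two tests. If they are not dual, one of them has an unmatched terminal node, which is an output. Delete it by the property above. If an input is deleted too, its counterpart is an output, so the points remain compatible. The total size decreases, so we reach dual points. ∎

### Proof of Theorem 5.8

For sets of points over closed types, write U ∼ V if they pass the same products ∏ Sₓ, where Sₓ ∈ 𝒯(x:A^⊥) for each x:A. Thus P ≏ Q means ⟦P⟧ ∼ ⟦Q⟧.

Unions and products preserve ∼. Conversely, ⟦P⟧ ∼ ⟦Q⟧ implies that corresponding factors in Lemma 5.6 are related, since we can test the other factors with {∘}.

We check each typing rule under an arbitrary closing substitution, extended to close the premises. Parallel composition and Mix are now immediate.

*Cut.* Let U ∼ V and W ∼ W′, all four open. Fix tests for the names that are not cut. By Lemma 5.5, cutting W against the tests for its names leaves a union of tests for the cut name. Hence U⋈W ∼ V⋈W. By symmetry, V⋈W ∼ V⋈W′.

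*Prefixes and branches.* Let x be the subject, and let U be the denotation of the continuation. Discard trivial splits from the derivation of Sₓ and use (F3). Then Sₓ is a union of at most two sets, each of the form {∘} or ∫π̄ S′, where S′ is a test for the bound names.

Against {∘}, a guard gives an outcome independent of U. A delayed prefix gives the outcome of U with idle tests on its bound names.

Against ∫π̄ S′, the process passes exactly when the tags match and U passes S′ together with the remaining tests. There are three cases.

- For arity 0 or 1, S′ is a test on at most one name. When the process sends a type, substitute its witness by (F1). When it receives one, close the observer's witness by (F1) and add it to the closing substitution.
- When the process receives a pair, S′ is a product of two tests on single names.
- When the process sends a pair, the two bound names lie in different factors U₁ and U₂. Apply the Cut case twice, to (U₁⋈S′)⋈U₂.

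*Servers.* Let U ∼ V be the denotations of the bodies. Then Srvₘ(U) ∼ Srvₘ(V) by induction on m, using the previous cases along the scripts. The sets involved are open by the proof of Lemma 5.6. Take the union over m. ∎

### Proof of Theorem 6.1

Let Sys(E,P) be the term obtained by renaming the names of E apart and connecting each to its namesake in P by a restriction. Call (E,P) acyclic if Sys(E,P) is.

The initial pair (E_𝒢,P) is acyclic, because each hole hangs on a single name. The moves of Definition 4.1 preserve acyclicity, by the proof of Lemma 3.2. Move 1 replaces a vertex by an acyclic graph. Moves 2 and 3 insert or remove links and restrictions along paths. Moves 4 and 5 are τ-steps of Sys(E,P).

The equations for denotations and Lemma 5.1 give three equivalences:

- (a) (νxy)P passes S₀ iff P passes S₀×L_xy.
- (b) P◁π passes S₀×S₁ iff P passes S₀×(π:S₁).
- (c) If P =π̄⇒ P′, then P′ passes S₀×S₁ iff P passes S₀×∫π S₁.

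*From ≏ to ≈.* Relate P and Q at E if both pairs are acyclic and P and Q pass the same tests of E. Clause 1 holds because a commit only removes tests. Clauses 2, 3, and 5 follow from (a), (b), and Lemma 5.1.

For clause 4, suppose P =π̄⇒ P′. Then P passes {∘}×∫π{∘}, and hence so does Q. By Lemma 5.2, Q =π̄⇒ Q′ for some Q′. By (c), P′ and Q′ are related.

*From ≈ to ≏.* Let P ℛ_E Q for a bisimulation ℛ, with both pairs acyclic, and let P pass S ∈ 𝒯(E). We show that Q passes S, by induction on the derivation of S.

The test S is a product of tests of threads. If one of these begins with a commit, link, or output, apply clause 1, 2, or 3 and the hypothesis, using (a) or (b) in the last two cases. If all are idle, Q passes S through the point ∘.

Otherwise, every non-idle thread is a guard whose test has the form ∫π S₁. Take P ⇒ P₀ with a stable experiment for a point that passes S. Give the names of E the dual trees, with ∘ throughout the idle threads. Lemma A.1 gives a ready wire in Sys(E,P₀).

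There are no free names, so the wire joins two subjects and contains a restriction. By (∗), that restriction connects P₀ to E. On the side of E, it leads to the subject of a non-idle guard.

On the side of P₀, it leads to a subject or to a link. A link would lead, again by (∗), to the subject of another non-idle guard of E. The two subjects would then carry dual trees, which is impossible because both roots are inputs.

So the wire leads to a subject in P₀, and P =π̄⇒ P′ for the required branch π. Clause 4, the hypothesis, and (c) show that Q passes S. ∎

### Proof of Lemma 6.2

We use the following terms. In the last three, a subterm's own log name is renamed to the name indicated.

- o⟨o₁,o₂⟩.T = o copy[u] : u pair(o₁,o₂).T.
- Idle_Δ = o use[c] : c▷{inl(d).d▷{}_Δ; inr(d).d▷{}_Δ}. It has type Δ,o:?O and never acts on Δ.
- Both(T,T′) = o⟨o₁,o₂⟩.(T{o₁/o} | T′{o₂/o}).
- Mark(T) = o⟨o₁,o₂⟩. o₁ drop[u] : u unit().T{o₂/o}.
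- Coin(T,T′) = o⟨o₁,o₂⟩. o₁ use[c] : c▷{inl(d).(d▷{} | T{o₂/o}); inr(d).(d▷{} | T′{o₂/o})}.

We merge environments by Mix wherever needed. The proof is by induction on the derivation of S. Write Tᵢ, tᵢ or T′, t′ for the results on the premises.

| last step of S | T | t |
|---|---|---|
| idle | Idle_Δ | ◇ |
| link | x↔y in parallel with Idle_∅ | ◇ |
| split | Both(T₁,T₂) | (t₁,t₂) |
| pair output π | Both(T₁,T₂), with π: inserted after o⟨o₁,o₂⟩. | (t₁,t₂) |
| other output π | π:T′ | t′ |
| blocking input π | π.T′ | t′ |
| choice | Mark(T′) in the chosen branch, Idle in the other | (†,t′) |

The shapes of the premises differ from ∘, so every guard above a premise has been opened. In a choice, Idle cannot produce the shape (†,t′). The two inclusions follow.

It remains to treat a non-idle test of a server with dependencies z₁,…,zₙ. Its derivation has finitely many use branches, with tests S₁,…,S_r. Let Tⱼ, tⱼ realise them.

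*The body.* Put B_{r+1} = Idle and Bⱼ = Coin(Mark(Tⱼ), Bⱼ₊₁). Let sⱼ = (◇,(◇,…(†,tⱼ)…)), with j leading occurrences of ◇. The first component of a shape of Mark is never ◇, and that of Coin is never †. Hence B₁@sⱼ = Tⱼ@tⱼ. Also, B₁ does nothing while its log is ∘.

*The server.* Split o repeatedly into 2n+2 *gates* o₀,…,o₂ₙ₊₁. Under these splits, place a server with the dependency list

> o₀, o₁, z₁, o₂, o₃, z₂, …, zₙ, o₂ₙ, o₂ₙ₊₁.

Its body is B₁, with o₂ₙ₊₁ as log name. The other gates are given to the outermost empty choices of B₁, so the body never acts on them.

*The shapes.* To each test R of a copy of the server, assign a shape for every gate.

- If R is idle, all gates have ∘.
- If R is the j-th use branch, the last gate has sⱼ and the others have ∘.
- If R follows the first m actions of Kₖ, where 0 ≤ m ≤ 2n+1, then o₀,…,oₘ are *requested* and the others have ∘. A requested gate has † if k = 0, and (∘,∘) if k = 2. The exception is k = 2 and m = 2n+1, where each gate has the pair of its shapes for the two copies.

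Let t combine the gate shapes of S along the splits. Some gate is not ∘, so a log of shape t shows that the server has started.

Every point of R extends to a point of the real server with the assigned shapes, by acknowledging the requested gates. Conversely, take a point of the real server with these shapes. We show by induction on R that it lies in R⁺ once the gates are erased.

- If all gates are ∘, the copy has at most accepted a request. Both the body and the scripts then wait on a gate. The point lies in {∘}⁺.
- If o₀ is ∘ and the last gate is not, the copy has been used. The shape sⱼ selects Tⱼ, and the outer hypothesis applies.
- If o₀ is requested, the copy runs the script for the same k. There are three subcases.
  - If m = 2i, the request on o₂ᵢ shows that z₁,…,zᵢ have acknowledged. The missing request on o₂ᵢ₊₁ blocks everything after them, exactly as in R.
  - If m = 2i+1 with i < n, the request on zᵢ₊₁ is optional, as in R. The only further possibility is to receive its acknowledgement, after which o₂ᵢ₊₂ blocks. This adds one terminal input.
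  - If m = 2n+1, all dependencies have acknowledged and the final acknowledgement is optional, as in R. Apply the inner hypothesis to the copies. If the copies have not started, their gate shapes are all ∘, so their tests are idle. ∎

### Proof of Theorem 6.3

First we show that, for R ⊢ o:?O, the barb R⇓t holds exactly when ⟦R⟧ contains a log of shape t. One direction is Lemma 5.1. For the other, play the log one node at a time by Lemmas 5.2 and 5.1. The link alternative never occurs, because no two signed tags occurring in logs are dual.

*From ≏ to ≅.* Let P ≏ Q. By Theorem 5.8, C[P] ≏ C[Q]. Suppose that ⟦C[P]⟧ contains a log b of shape t. A server observer without dependencies has a test that insists on the requests of b and offers the acknowledgements and selections that b receives. All points of this test are duals of logs of shape t. It is passed by C[P], hence by C[Q], so C[Q]⇓t.

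*From ≅ to ≏.* Let P ≅ Q, and let P pass S = ∏ Sₓ ∈ 𝒯(E_𝒢). If 𝒢 has no names, there is nothing to prove. Otherwise, realise each Sₓ by Tₓ, tₓ using Lemma 6.2.

Let C cut each name x of its hole against Tₓ, and obtain the log names of the Tₓ by splitting o. Let t combine the shapes tₓ along these splits. Then C[P]⇓t, and hence C[Q]⇓t.

So the dual of some q ∈ ⟦Q⟧ lies in S⁺, which makes q compatible with a point of S. By Lemma 5.6, q lies in a test contained in ⟦Q⟧. By Lemma 5.7, Q passes S. ∎

### Proof of Theorem 6.4

For closed 𝒢, combine Theorems 6.1 and 6.3. The general case follows by taking closed instances. ∎

### Proof of Corollary 6.5

The proof of Theorem 6.1 applies unchanged to plain observers. It therefore suffices to show that processes passing the same plain tests pass the same tests.

Let P pass S through a point p. Without quantifiers, 𝒢 and the tags above a position determine its type. Delete each node that does not match its type, along with its descendants. In a test, such nodes occur only inside links, and there they occur in dual pairs. By Lemma 5.6, the pruned point p′ still lies in ⟦P⟧, and its dual still lies in S.

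There is a plain test that insists on the outputs of p′ and offers its inputs. The process P passes it, so Q does too. It does so through a point q that differs from p′ only by omitting inputs. Then q is compatible with the dual of p′, and Lemmas 5.6 and 5.7 show that Q passes S. ∎

### Proof of Theorem 6.6

Sections 3 and 5 and Theorem 6.1 apply unchanged to the calculus without exponentials.

*Soundness, in both calculi.* The barb R⇓x says that ⟦R⟧ contains a point whose only node is an output on x. By Lemma 5.6, that point lies in a test. Nodes inside links come in pairs, so this node comes from a prefix that matches the type of x. The observer therefore has a test that insists on exactly this output. Theorem 5.8 now gives ≏ ⊆ ≅°.

*Completeness without exponentials.* Suppose that P and Q are not bisimilar. Then the triples (E,P′,Q′) reachable from (E_𝒢,P,Q) by the moves of Definition 4.1 do not form a bisimulation. So, up to symmetry, some finite history reaches a triple in which a guard g of E has a branch π that P′ can match and Q′ cannot.

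There are no servers, so each hole commits at most once. Filling the holes of E_𝒢 with the commits of the history gives a cut-free term. Turn it into a process T as follows, using fresh names d:⊤ and one name s:1.

- Replace the continuation of the branch π of g by s unit[]:d▷{}.
- Replace every other thread of E by an empty choice d▷{}.
- In each choice that was passed, and in g if it is a choice, add a fresh d▷{} beside the selected branch. Replace the other branch by an empty choice on that d.

Each empty choice holds the names needed for typing. Commits are instances of typing rules, so T is well-typed. Let C cut its hole against T.

Replay the history on C[P] and on C[Q]. Commits change nothing. Moves 2 and 3 preserve the denotation of the composite by the equations of Section 5. Moves 4 and 5 preserve it by Lemma 5.1.

At the end, P′ or Q′ faces only the modified guard g and empty choices. The composite contains the point whose only node is the output on s exactly when that process can match π. Hence C[P]⇓s holds and C[Q]⇓s does not.

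*Strictness with exponentials.* Let

> R₀ = x₁ use[v] : v unit[] : x₂ drop[w] : w unit() : nil,
>
> P = x⟨x₁,x₂⟩.R₀,  Q = x⟨x₂,x₁⟩.R₀.

Both have type x:?1. Only P passes the test that insists on a copy followed by a use of the first copy. So P and Q are not denotationally equivalent.

A *twist* of a term exchanges the two binders in any number of subterms z⟨z₁,z₂⟩.R. We claim that if R is acyclic, R′ is a twist of R, and q ∈ ⟦R⟧ has a single node, then q ∈ ⟦R′⟧. Since C[P] and C[Q] are twists of each other, the claim gives P ≅° Q.

We use induction on the weight of an experiment for q. If it is stable, R performs the action of q immediately, and so does R′. Otherwise, take a step R —τ→ R₁ that reduces the weight, and the corresponding step R′ —τ→ R₁′. If the step does not fire a twisted request, then R₁′ is a twist of R₁, and the hypothesis applies.

If it does fire one, it opens the script K₂ of a server. Obtain R₁″ from R₁′ by undoing the exchange in the client's acknowledgement and twisting all the requests of this script instead. Then R₁″ is a twist of R₁.

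Moreover, ⟦R₁″⟧ = ⟦R₁′⟧. To see this, exchange the two children of the tree on the private acknowledgement channel, and exchange the roles of the two server copies, which have the same code. The hypothesis and Lemma 5.1 give q ∈ ⟦R₁″⟧ = ⟦R₁′⟧ = ⟦R′⟧. ∎
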